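\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Approximating the moments of marginals: a short proof]
{Approximating the moments of heavy-tailed marginals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{High-dimensional distributions, marginals, heavy tails, decoupling, sample compression}

\begin{document}

\begin{abstract}
Vershynin [\emph{Ann. Probab.} \textbf{39} (2011) 1591--1606] proved that for $p>2$, a sample of size $O(n^{p/2})$ approximates the $p$th moments of all marginals of a random vector in $\R^n$, provided that the vector has norm $O(\sqrt n)$ and its marginals have bounded moments of order $4p$. We give a short proof of this theorem. Its main step is to choose, among the subsums of a given length, the one of smallest Euclidean norm. The proof works without change for moments of any order $q>p$, and this range is optimal.
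\end{abstract}

\maketitle

\section{Introduction}

\subsection{The estimation problem}

How large must a sample in $\R^n$ be for its empirical $p$th moments to be accurate in all directions at once? For independent random vectors $X_1,\dots,X_N$, the error to be controlled is
\begin{equation}\label{Delta}
\Delta_p:=\sup_{x\in S^{n-1}}\Bigl|\frac1N\sum_{i=1}^N
\bigl(|\ip{X_i}{x}|^p-\E|\ip{X_i}{x}|^p\bigr)\Bigr|.
\end{equation}
We work under the assumptions
\begin{equation}\label{Xi}
\|X_i\|_2\le K\sqrt n\quad\text{a.s.},\qquad
(\E|\ip{X_i}{x}|^q)^{1/q}\le L\quad\text{for all }x\in S^{n-1}.
\end{equation}
A single sample point of norm $\sqrt n$ contributes $n^{p/2}/N$ to the empirical moment in its own direction. So the best sample size one can hope for is $N=O(n^{p/2})$.

For $q=p\ge2$, Gu\'edon and Rudelson \cite{GR} obtained $N=O(n^{p/2}\log n)$. The logarithm was removed by Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} for subexponential marginals, and then by Vershynin \cite{V} for $p>2$ and $q=4p$.

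We know of no proof of the last result other than the original one. Later papers treat the case $p=2$ \cite{MP,GLPT,T}, assume subgaussian marginals \cite{ACS,AV}, or replace the empirical mean by a trimmed mean \cite{M,ORT}. Trimming discards the largest terms of \eqref{Delta}, which are the source of the difficulty here.

\subsection{Distributions with more than $p$ moments: Main result}

The purpose of this note is a short proof of the following theorem. The case $q=4p$ is \cite[Theorem 1.1]{V}.

\begin{theorem}[Approximation of marginals]\label{main}
Let $q>p>2$ and $\varepsilon,\delta>0$. There is a number $C=C(K,L,p,q,\varepsilon,\delta)$ with the following property. If $N\ge Cn^{p/2}$ and $X_1,\dots,X_N$ are independent random vectors in $\R^n$ satisfying \eqref{Xi}, then
\[
\PP\{\Delta_p\le\varepsilon\}\ge1-\delta.
\]
For given $p$ and $q$, the number $C$ is bounded by a polynomial in $K,L,1/\varepsilon,1/\delta$.
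\end{theorem}

\begin{remarks}
1. For $q=4p$ one can take
\begin{equation}\label{C}
C=\max\Bigl\{\Bigl(\frac{4pKB^{p-1}}{\eta}\Bigr)^2,\ \frac{48pK^p}{(p-2)\eta}\Bigr\},
\qquad \eta=\frac{\varepsilon\delta}{3},\quad B=4L^2\Bigl(\frac{44}{\eta}\Bigr)^{1/p}.
\end{equation}
Here, as in \cite{V}, polynomial dependence has to allow exponents that depend on $p$. Indeed, if $n=1$, $L=K$ and the $X_i$ are uniform on $\{0,K\}$, then $\Delta_p$ is of order $K^p/\sqrt N$.

2. The vectors need not be centered, isotropic or identically distributed.
\end{remarks}

The same estimates give the norm bound of \cite[Theorem 1.2]{V}, again for all $q>p$.

\begin{theorem}[Norms of random matrices]\label{norms}
Let $q>p>2$ and $\delta>0$. Let $A$ be an $N\times n$ matrix whose rows $X_i$ are independent and satisfy \eqref{Xi}. Then, with probability at least $1-\delta$,
\[
\|A\|_{\ell_2\to\ell_p}\le C_{p,q}\,\delta^{-1/p}\bigl(Kn^{1/2}+LN^{1/p}\bigr).
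\]
\end{theorem}

\subsection{On the moment assumption}

The range $p<q<4p$ in Theorem \ref{main} appears to be new. The familiar coupon collector example shows that the theorem fails for $q=p$.

Let $X$ take each value $\sqrt n\,e_j$, $j\le n$, with probability $\alpha=n^{-p/2}$, and let $X=0$ otherwise. Then $\E|\ip Xx|^p=\|x\|_p^p$, so \eqref{Xi} holds with $q=p$ and $K=L=1$. Fix $C$, take $N=\lceil Cn^{p/2}\rceil$ independent copies of $X$, and let $Z$ count the values $\sqrt n\,e_j$ missing from the sample. Then $\E Z=n(1-\alpha)^N\to\infty$ as $n\to\infty$. Also $\operatorname{Var}Z\le\E Z$, because $(1-2\alpha)^N\le(1-\alpha)^{2N}$. Hence, with probability tending to $1$, some $\sqrt n\,e_j$ is missing, and the direction $x=e_j$ gives $\Delta_p\ge1$.

\subsection{Ideas of the proof of Theorem \ref{main}}

As in \cite{B,ALPT,V}, truncation reduces the problem to counting the large coefficients $\ip{X_i}{x}$. From \cite{V} we also take the plan of decoupling: replace $x$ by a direction that depends on few of the $X_i$, and use the independence of the others.

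In \cite{V} this direction comes from a separation argument followed by a random selection. The selection needs bounds on the Gram matrix of the sample, and two further lemmas are devoted to those. The direction is known only to lie in the span of the selected vectors. It must therefore be moved to a net, and the resulting error is absorbed by a self-bounding argument.

We replace all of these steps by one observation. Suppose that some vectors of norm at most $R$ have inner product at least $t$ with $x$. Among the sums of $m=\lceil4R^2/t^2\rceil$ of them, take the \emph{shortest}. Then every remaining vector has inner product at least $t/2$ with the direction of this sum. No hypothesis on the Gram matrix is involved. The direction is determined by a set of indices, so a union bound over index sets suffices and no net is needed.

The observation has well-known relatives. That a large margin can be certified by a short combination of sample points goes back to Novikoff's perceptron theorem \cite{N}. Coresets and Maurey's lemma express the same phenomenon; see \cite{C,ABMT}. Minimizing a distance and then exchanging one point is the method of B\'ar\'any \cite{Ba}. The union bound over small subsamples is the sample compression argument of Littlestone and Warmuth \cite{LW}, which was combined with Novikoff's theorem in \cite{GHW}. For heavy-tailed matrices, a randomized sparsification appears in \cite{T}, and level counts are integrated in \cite{M}. What is new here is the use of the shortest subsum as a decoupling device, and the logarithm-free count in Theorem \ref{count} that results.

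\subsection{Organization of the paper}

Section \ref{s:dec} contains the decoupling, and Section \ref{s:count} uses it to count the large coefficients. Theorems \ref{main} and \ref{norms} are deduced in Section \ref{s:approx}. The only results quoted without proof are the textbook symmetrization and contraction inequalities. Section \ref{s:two} is a complement, not needed for these theorems, which adapts the method to $p=2$.

From now on $R:=K\sqrt n$, and $C_{p,q}$ denotes quantities depending only on $p$ and $q$. The dimension enters the proofs only through $R$.

\section{Decoupling}\label{s:dec}

\begin{proposition}[Decoupling]\label{dec}
Let $t>0$ and $x\in S^{n-1}$. Let $(v_i)_{i\in E}$ be a finite family of vectors in $\R^n$ with $\|v_i\|_2\le R$ and $\ip{v_i}{x}\ge t$. Let $m$ be an integer with $4R^2/t^2\le m\le|E|$. Then there is a set $J\subseteq E$, $|J|=m$, such that $y=\sum_{j\in J}v_j$ is nonzero and
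\[
\ip{v_i}{y}\ge\frac t2\,\|y\|_2,\qquad i\in E\setminus J.
\]
\end{proposition}

\begin{proof}
Choose the $m$-element set $J$ that minimizes $\|y\|_2$, and note that $\|y\|_2\ge\ip yx\ge mt$. For $i\in E\setminus J$ and $j\in J$, exchanging $j$ for $i$ cannot shorten the sum, so
\[
0\le\|y+v_i-v_j\|_2^2-\|y\|_2^2\le2\ip{v_i-v_j}{y}+4R^2.
\]
Average over $j\in J$, and use $2R^2\le mt^2/2\le t\|y\|_2/2$. This gives
\[
\ip{v_i}{y}\ge\frac{\|y\|_2^2}{m}-2R^2\ge t\|y\|_2-\frac t2\|y\|_2.\qedhere
\]
\end{proof}

\section{The number of large coefficients}\label{s:count}

For $t>0$, define
\[
S(t):=\max_{x\in S^{n-1}}\bigl|\{i\le N:\ip{X_i}{x}\ge t\}\bigr|.
\]

\begin{theorem}[Large coefficients]\label{count}
Let $X_1,\dots,X_N$ be independent and satisfy \eqref{Xi}, and let $0<r<q$. Then for every $t>0$,
\[
\E S(t)\le\frac{6q}{q-r}\,\frac{R^2}{t^2}+11N\Bigl(\frac{2L}{t}\Bigr)^r.
\]
\end{theorem}

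\begin{proof}
We always have $S(t)\le N$, and $S(t)=0$ a.s.\ for $t>R$. So we may assume that $2L\le t\le R$. Put
\[
m:=\Bigl\lceil\frac{4R^2}{t^2}\Bigr\rceil\le\frac{5R^2}{t^2},\qquad
s_0:=\frac{qm}{q-r}+4eN\Bigl(\frac{2L}t\Bigr)^r.
\]
Let $s$ be an integer with $s_0\le s\le N$. Then $q(s-m)\ge rs$.

If $S(t)\ge s$, Proposition \ref{dec} gives sets $J\subseteq E\subseteq\{1,\dots,N\}$ with $|J|=m$ and $|E|=s$ such that
\begin{equation}\label{event}
y_J:=\sum_{j\in J}X_j\ne0,\qquad
\Bigl\langle X_i,\frac{y_J}{\|y_J\|_2}\Bigr\rangle\ge\frac t2\quad\text{for all }i\in E\setminus J.
\end{equation}
Fix the pair $(E,J)$ and condition on $(X_j)_{j\in J}$, which determines $y_J$. By independence, \eqref{Xi} and Markov's inequality, the event \eqref{event} has probability at most $(2L/t)^{q(s-m)}\le(2L/t)^{rs}$. The number of pairs is at most $\binom Ns2^s\le(2eN/s)^s$. Therefore
\[
\PP\{S(t)\ge s\}\le\Bigl(\frac{2eN(2L/t)^r}{s}\Bigr)^s\le2^{-s}.
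\]
It follows that $\E S(t)=\sum_{s=1}^N\PP\{S(t)\ge s\}\le s_0+1$. It remains to use $1\le R^2/t^2$ and $4e<11$.
\end{proof}

\section{Approximation of marginals and norms of random matrices}\label{s:approx}

For a continuous function $f:\R\to\R$, let $\Delta(f)$ be the supremum \eqref{Delta} with $f$ in place of $|\cdot|^p$. Suppose that $f$ is $\lambda$-Lipschitz and $f(0)=0$, and let $\sigma_i$ be independent symmetric signs, independent of the sample. The symmetrization and contraction inequalities \cite[Section 6.1 and Theorem 4.12]{LT} state, respectively, that
\[
\E\Delta(f)\le\frac2N\,\E\sup_{x\in S^{n-1}}\Bigl|\sum_{i=1}^N\sigma_if(\ip{X_i}{x})\Bigr|
\le\frac{4\lambda}N\,\E\sup_{x\in S^{n-1}}\Bigl|\sum_{i=1}^N\sigma_i\ip{X_i}{x}\Bigr|.
\]
The last supremum equals $\|\sum_i\sigma_iX_i\|_2$, whose second moment is at most $NR^2$. Thus
\begin{equation}\label{lip}
\E\Delta(f)\le4\lambda R/\sqrt N.
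\end{equation}

\begin{proposition}[Deviation]\label{dev}
Let $X_1,\dots,X_N$ be independent and satisfy \eqref{Xi}, and let $2<p<r<q$. Then for every $B>0$,
\begin{equation}\label{three}
\E\Delta_p\le\frac{4pB^{p-1}R}{\sqrt N}
+\frac{24pq}{(p-2)(q-r)}\,\frac{R^p}{N}
+\frac{44p}{r-p}\,\frac{(2L)^r}{B^{r-p}}.
\end{equation}
\end{proposition}

\begin{proof}
Write $|u|^p=\varphi(u)+\psi(u)$, where
\begin{equation}\label{split}
\varphi(u)=\min(|u|,B)^p,\qquad
\psi(u)=\int_B^\infty pt^{p-1}\one_{\{|u|\ge t\}}\,dt.
\end{equation}
Then $\Delta_p\le\Delta(\varphi)+\Delta(\psi)$. Since $\varphi$ is $pB^{p-1}$-Lipschitz, \eqref{lip} bounds $\E\Delta(\varphi)$ by the first term of \eqref{three}.

For every unit vector $x$, at most $2S(t)$ indices satisfy $|\ip{X_i}{x}|\ge t$. Hence
\[
W:=\sup_{x\in S^{n-1}}\frac1N\sum_{i=1}^N\psi(\ip{X_i}{x})
\le\frac2N\int_B^\infty pt^{p-1}S(t)\,dt.
\]
Apply Theorem \ref{count}, recalling that $S(t)=0$ for $t>R$:
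\begin{equation}\label{W}
\begin{aligned}
\E W&\le\frac{12pq}{q-r}\,\frac{R^2}N\int_0^Rt^{p-3}\,dt+22p(2L)^r\int_B^\infty t^{p-r-1}\,dt\\
&=\frac{12pq}{(p-2)(q-r)}\,\frac{R^p}N+\frac{22p}{r-p}\,\frac{(2L)^r}{B^{r-p}}.
\end{aligned}
\end{equation}
Finally, $\Delta(\psi)\le W+\E W$, so $\E\Delta(\psi)\le2\E W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=(2p+q)/3$ and $\eta=\varepsilon\delta/3$. Choose $B$ so that the third term of \eqref{three} equals $\eta$, and set
\[
C:=\max\Bigl\{\Bigl(\frac{4pKB^{p-1}}{\eta}\Bigr)^2,\ \frac{24pqK^p}{(p-2)(q-r)\eta}\Bigr\}.
\]
This number has the required polynomial growth, and for $q=4p$ it equals \eqref{C}. If $N\ge Cn^{p/2}$, then also $N\ge Cn$, so each of the first two terms of \eqref{three} is at most $\eta$. Thus $\E\Delta_p\le\varepsilon\delta$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
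By \eqref{split}, $\|A\|_{\ell_2\to\ell_p}^p\le N(B^p+W)$. With $B=2L$ and $r$ as above, \eqref{W} gives $\E\|A\|_{\ell_2\to\ell_p}^p\le C_{p,q}(R^p+L^pN)$. Now use Markov's inequality.
\end{proof}

\begin{remark}
The finer rate in \cite[Proposition 4.3]{V} also follows. For $q=4p$, take $r=4p-3$ and $B^{p-1}=(\varepsilon N/n)^{1/2}$ in \eqref{three}. Up to a factor depending on $K,L,p$, the bound becomes $\varepsilon^{1/2}+n^{p/2}/N+(n/(\varepsilon N))^{3/2}$.
\end{remark}

\section{The case $p=2$}\label{s:two}

The first integral in \eqref{W} diverges at $p=2$, and the proof in \cite{V} excludes this case too. For i.i.d.\ isotropic vectors, the bound $N=O(n)$ was proved in \cite{MP} for $q>8$, in \cite{GLPT} for $q>4$, and by Tikhomirov \cite{T} for $q>2$. We recover it by giving the decoupling sum integer weights and building it one term at a time, as the perceptron algorithm does. The error rates and probability bounds in \cite{T} are sharper than those obtained here.

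Let $q>p\ge2$. Let $X_1,\dots,X_N$ be independent and satisfy \eqref{Xi}, rescaled so that $L=1$. Fix an integer $k\ge2$ such that $r:=q(k-1)/(k+1)>p$. Write $a_s(y)$ for the $s$th largest of the numbers $\ip{X_i}{y}$, $i\le N$. Below, $m$ runs over the integers $1\le m\le N/k$.

\begin{proposition}[Order statistics]\label{order}
Let $N\ge R^2$, $0<\delta\le1/2$ and $u_m:=(2eN/(\delta m))^{1/r}$. With probability at least $1-\delta/2$,
\[
\sum_m\bigl(a_{km}(x)-3u_m\bigr)_+^2\le R^2\qquad\text{for all }x\in S^{n-1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Union bound.} Let $\mathcal Y_m$ consist of the sums $y=\sum_{j\in J}c_jX_j$, where $|J|=m$ and the $c_j$ are nonnegative integers with $\sum_jc_j\le N$. We claim that with probability at least $1-\delta/2$,
\begin{equation}\label{sparse}
a_{km}(y)\le u_m\|y\|_2\qquad\text{for all }m\text{ and all }y\in\mathcal Y_m.
\end{equation}
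If this fails for some $m$ and $y$, then $\ip{X_i}{y}>u_m\|y\|_2$ for all $i$ in a set $I\subseteq J^c$ of size $(k-1)m$. For fixed $J$, $(c_j)$ and $I$, conditioning on $(X_j)_{j\in J}$ bounds the probability of this event by $u_m^{-q(k-1)m}=u_m^{-r(k+1)m}$. The number of such triples is at most
\[
\binom Nm\binom{N+m}m\binom N{(k-1)m}\le\Bigl(\frac{2eN}m\Bigr)^{(k+1)m}.
\]
So \eqref{sparse} fails with probability at most $\sum_m\delta^{(k+1)m}\le\delta/2$.

\emph{Step 2: Greedy selection.} Assume \eqref{sparse}, fix $x\in S^{n-1}$, and put $b_m:=\lfloor(a_{km}(x)-2u_m)_+\rfloor$. Starting from $y_0=0$, we choose indices $j_m$ so that $y_m=y_{m-1}+b_mX_{j_m}$ satisfies
\begin{equation}\label{descent}
\|R^2x-y_m\|_2^2\le R^4-R^2\sum_{l\le m}b_l^2.
\end{equation}
Suppose that this holds for $m-1$. Then $\|y_{m-1}\|_2\le2R^2$ and $\sum_{l<m}b_l\le\sum_{l<m}b_l^2\le R^2\le N$, so $y_{m-1}\in\mathcal Y_m$. By \eqref{sparse}, fewer than $km$ indices $j$ satisfy $\ip{X_j}{y_{m-1}}>2R^2u_m$. On the other hand, at least $km$ indices satisfy $\ip{X_j}{x}\ge a_{km}(x)$. Hence there is $j_m$ with
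\[
\ip{X_{j_m}}{R^2x-y_{m-1}}\ge R^2\bigl(a_{km}(x)-2u_m\bigr).
\]
Since $b_m(a_{km}(x)-2u_m)\ge b_m^2$, we obtain
\[
\|R^2x-y_m\|_2^2\le\|R^2x-y_{m-1}\|_2^2-2R^2b_m^2+R^2b_m^2,
\]
which proves \eqref{descent}. In particular $\sum_mb_m^2\le R^2$. Finally, $b_m\ge(a_{km}(x)-3u_m)_+$ because $u_m\ge1$.
\end{proof}

We now bound $W$ on this event. Put $d_m=(a_{km}(x)-3u_m)_+$, so that $\sum_md_m^p\le R^p$. We have $a_s(x)\le R$ for $s<k$, and $a_s(x)\le\max(2d_m,6u_m)$ for $km\le s<k(m+1)$. Applying this to $x$ and $-x$ gives
\[
W\le\frac{2k}N\Bigl(R^p+(2R)^p+\sum_m\psi(6u_m)\Bigr).
\]
At most $2e\delta^{-1}N(6/t)^r$ values of $m$ satisfy $6u_m\ge t$. By \eqref{split}, the last sum is therefore at most $C_{p,q}\delta^{-1}NB^{p-r}$. Also $\psi(u)\le|u|^qB^{p-q}$, so $\Delta(\psi)\le W+B^{p-q}$. We bound $\Delta(\varphi)$ by \eqref{lip} and Markov's inequality. For each $B\ge1$ this yields, with probability at least $1-\delta$,
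\[
\Delta_p\le\frac{C_{p,q}}\delta\Bigl(\frac{B^{p-1}R}{\sqrt N}+\frac{R^p}N+B^{p-r}\Bigr).
\]
Choosing first $B$ and then $C$ as before, we conclude that Theorem \ref{main} holds for all $q>p\ge2$.

\end{document}
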